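\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\loc}{\mathrm{loc}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The principal eigenpair of the weighted $p$-Laplacian]{A short proof of the principal eigenpair theorem for the weighted $p$-Laplacian in radially symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for the equation
\[
-\operatorname{div}\left(L(x)|\nabla u|^{p-2}\nabla u\right)=\lambda K(x)|u|^{p-2}u
\]
in an annulus or outside a ball, where $L$ may be degenerate or singular and $K$ may change sign. Dr\'abek, Ho and Sarkar proved that the first eigenvalue is attained, is simple, and has an eigenfunction which is positive almost everywhere. We give an elementary proof in which positivity and simplicity come from a single argument, without a strong maximum principle, capacity or regularity theory. One of their two hypotheses turns out to be unnecessary. We also give a short proof of their boundary estimates for radial solutions.
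\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge2$, $1<p<\infty$, $p':=\frac{p}{p-1}$, and let $\Omega:=A_{R_1}^{R_2}=\{x\in\mathbb{R}^N:R_1<|x|<R_2\}$ with $0<R_1<R_2\le\infty$. This note concerns the problem
\begin{equation}\label{problem}
\begin{cases}
-\operatorname{div}\left(L(x)|\nabla u|^{p-2}\nabla u\right)=\lambda K(x)|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $L\in L^1_{\loc}(\Omega)$, and $K$ is a measurable function which is positive on a set of positive measure. The two weights are related by the following condition from \cite{DHS}.
\begin{itemize}
\item[(A)] There are measurable, a.e.\ positive functions $v,w$ on $(R_1,R_2)$, with $v^{1-p'}$ and $w$ locally integrable, such that
\begin{itemize}
\item[(i)] for $\rho(r):=r^{N-1}v(r)$ and $\sigma(r):=r^{N-1}w(r)$, the function
\[
P(r):=\left(\min\left\{\int_{R_1}^r\rho^{1-p'}\diff\tau,\ \int_r^{R_2}\rho^{1-p'}\diff\tau\right\}\right)^{p-1}
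\]
is finite on $(R_1,R_2)$, and $P\sigma\in L^1(R_1,R_2)$;
\item[(ii)] $L(x)\ge v(|x|)$ and $|K(x)|\le w(|x|)$ a.e.\ in $\Omega$.
\end{itemize}
\end{itemize}

Anoop, Dr\'abek and Sasi \cite{ADS} treated the case $L\equiv1$ outside a ball. Dr\'abek, Ho and Sarkar \cite[Theorem 1.2]{DHS} obtained a simple principal eigenvalue of \eqref{problem} under (A) and the further hypothesis
\begin{equation}\label{extra}
L^{-s}\in L^1_{\loc}(\Omega)\quad\text{for some }s>\tfrac Np\text{ with }s\ge\tfrac1{p-1}.
\end{equation}

For regular weights, there are short proofs of simplicity by Picone's identity (Allegretto and Huang \cite{AH}) and by convexity of the energy as a function of $u^p$ (D\'iaz and Sa\'a \cite{DS}, Belloni and Kawohl \cite{BK}). Both start from eigenfunctions already known to be positive and differentiate their quotient. For rough weights this is the difficult point: Harnack's inequality is not available, and positivity a.e.\ does not make the quotient a Sobolev function. Kawohl, Lucia and Prashanth \cite{KLP} overcame it with a strong maximum principle, based on a logarithmic estimate like that of Brezis and Ponce \cite{BP}, which shows that the zero set has zero capacity; see also \cite{LS}. The proof in \cite{DHS} adapts both this principle and the simplicity argument of \cite{KLP}. The recent paper \cite{JS} on $\mathbb{R}^N$ also relies on \cite{KLP} for positivity.

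Our aim is to show that no preliminary study of the zero set is needed. We work in $X:=\mathcal{D}^{1,p}_0(\Omega;L)$, the completion of $C_c^1(\Omega)$ in the norm
\[
\|u\|:=\left(\int_\Omega L|\nabla u|^p\diff x\right)^{1/p}.
\]

\begin{definition}
A function $u\in X\setminus\{0\}$ is an \emph{eigenfunction} of \eqref{problem} with \emph{eigenvalue} $\lambda$ if
\begin{equation}\label{weak}
\int_\Omega L|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\diff x=\lambda\int_\Omega K|u|^{p-2}u\psi\diff x,\quad\forall\psi\in X.
\end{equation}
The eigenvalue is \emph{simple} if any two of its eigenfunctions are proportional.
\end{definition}

As usual, $|t|^{p-2}t$ means $0$ when $t=0$. Put
\begin{equation}\label{lambda}
\lambda_1:=\inf\left\{\|u\|^p:\ u\in X,\ \int_\Omega K|u|^p\diff x=1\right\}.
\end{equation}
Our main result is \cite[Theorem 1.2]{DHS} without the hypothesis \eqref{extra}.

\begin{theorem}[Principal eigenpair]\label{main}
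Under \textup{(A)}, the number $\lambda_1$ is positive and is a simple eigenvalue of \eqref{problem}. The infimum \eqref{lambda} is attained at an eigenfunction $\varphi_1$ with $\varphi_1>0$ a.e.\ in $\Omega$.
\end{theorem}

The idea is as follows. Take two eigenfunctions $u_1,u_2$ for $\lambda_1$, with no information on their signs, and let $z=(|u_1|^p+|u_2|^p)^{1/p}$. Convexity and one energy comparison show that the gradient of $u_i/\max\{z,\delta\}$ tends to zero in $L^1_{\loc}$ as $\delta\to0^+$. So the function equal to $u_i/z$ on $\{z>0\}$ and to $0$ on $\{z=0\}$ is constant. This says at once that $u_i$ has one sign, that it vanishes only on a null set, and that $u_1,u_2$ are proportional. The compactness needed for existence comes from Rellich's theorem in $W^{1,1}$ applied to $|u|^p$, in place of the weighted embedding theorem used in \cite{DHS}.

Several ingredients are borrowed. The estimate \eqref{sphere} is from \cite{ADS,DHS}. The function $z$ and its convexity inequality are those of \cite{DS,BK}, and a similar splitting into modulus and direction is used for vector-valued minimizers; see \cite{HKL}. Proving positivity by showing that a characteristic function has zero gradient is familiar from the linear theory; compare \cite[Chapter 4]{Ouh} and \cite{VSW}. What we add is the treatment of the truncated quotient and the compactness argument. Everything is proved below, apart from textbook facts.

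Our second result, which is independent of the first, concerns the radial equation
\begin{equation}\label{ode}
y'=-\lambda\sigma|u|^{p-2}u\quad\text{in }(R_1,R_2),\qquad y:=\rho|u'|^{p-2}u',
\end{equation}
where $\lambda>0$ and $u,y$ are locally absolutely continuous.

\begin{theorem}[Boundary behavior]\label{asymptotic}
Let $\rho,\sigma$ be positive a.e.\ with $\rho^{1-p'},\sigma\in L^1_{\loc}(R_1,R_2)$. Let $R\in\{R_1,R_2\}$ be such that $h(r):=\big|\int_R^r\rho^{1-p'}\diff\tau\big|$ is finite. Suppose that, for some $\xi\in(R_1,R_2)$, $\epsilon\in(0,p-1)$ and $C>0$,
\begin{equation}\label{Aeps}
\left|\int_r^\xi\sigma\diff\tau\right|\le Ch(r)^{-\epsilon}\quad\text{for all $r$ between $R$ and $\xi$}.
\end{equation}
If $u\not\equiv0$ solves \eqref{ode} and $u(r)\to0$ as $r\to R$, then $y$ has a finite nonzero limit at $R$. Consequently $|u|/h$ and $|u'|/\rho^{1-p'}$ lie between two positive constants near $R$.
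\end{theorem}

This contains \cite[Theorems 1.10 and 1.11]{DHS}, which are proved there by nonoscillation lemmas and an iteration modeled on \cite{DKK}. We use one absorption estimate instead.

Section~\ref{spaces} establishes two properties of the space $X$. Theorem~\ref{main} is proved in Section~\ref{eigen}, and Theorem~\ref{asymptotic} in Section~\ref{boundary}.

\section{Weighted spaces}\label{spaces}

In this section and the next, (A) is assumed. In particular, $K$ and $L^{1-p'}$ belong to $L^1_{\loc}(\Omega)$. We use the following facts about unweighted Sobolev functions (see, e.g., \cite[Chapter 4]{EG}).
\begin{itemize}
\item[(S1)] For a bounded annulus $U$, the embedding $W^{1,1}(U)\hookrightarrow L^1(U)$ is compact.
\item[(S2)] If $f,g\in W^{1,1}_{\loc}(\Omega)$, then $\nabla f=\nabla g$ a.e.\ on $\{f=g\}$.
\item[(S3)] If moreover $F:\mathbb{R}^2\to\mathbb{R}$ is Lipschitz, then $F(f,g)\in W^{1,1}_{\loc}(\Omega)$, and the chain rule holds at a.e.\ $x$ for which $F$ is differentiable at $(f(x),g(x))$. This follows from absolute continuity on lines.
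\end{itemize}

Let $u\in C_c^1(\Omega)$ and let $\omega$ belong to the unit sphere $S_1$. Integrating along the ray through $\omega$ from either end and using H\"older's inequality, we get
$|u(r\omega)|^p\le P(r)\int_{R_1}^{R_2}\rho(\tau)|\nabla u(\tau\omega)|^p\diff\tau$. Hence
\begin{equation}\label{sphere}
m_u(r):=\int_{S_1}|u(r\omega)|^p\diff\omega\le P(r)\|u\|^p,\quad\forall r\in(R_1,R_2).
\end{equation}
Let $U=A_{r_1}^{r_2}$ with $R_1<r_1<r_2<R_2$. Each of the two integrals defining $P$ is either continuous or identically infinite, so $P$ is bounded on $[r_1,r_2]$. In polar coordinates, \eqref{sphere} therefore gives
\begin{equation}\label{Lp}
\int_\Omega w(|x|)|u|^p\diff x\le C\|u\|^p,\qquad\int_U\big(1+v(|x|)^{1-p'}\big)|u|^p\diff x\le C_U\|u\|^p.
\end{equation}
Now use H\"older's inequality
$\int_Uf|\nabla u|\diff x\le\|u\|\big(\int_Uv(|x|)^{1-p'}f^{p'}\diff x\big)^{1/p'}$
with $f=1$ and with $f=|u|^{p-1}$. Together with \eqref{Lp}, it yields
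\begin{equation}\label{W11}
\|u\|_{W^{1,1}(U)}\le C_U'\|u\|,\qquad\big\||u|^p\big\|_{W^{1,1}(U)}\le C_U'\|u\|^p.
\end{equation}

Write $L^p(\Omega;w):=L^p(\Omega,w(|x|)\diff x)$. By \eqref{Lp} and \eqref{W11}, a sequence in $C_c^1(\Omega)$ which is Cauchy for $\|\cdot\|$ converges in $W^{1,1}_{\loc}(\Omega)$ and in $L^p(\Omega;w)$ to a function $u$, and its gradients converge to $\nabla u$ in $L^p(\Omega,L\diff x)^N$. Thus $X$ is a space of functions, continuously embedded in $W^{1,1}_{\loc}(\Omega)$ and in $L^p(\Omega;w)$. It is reflexive, being isometric to a closed subspace of $L^p(\Omega,L\diff x)^N$.

\begin{lemma}\label{compact}
The embedding $X\hookrightarrow L^p(\Omega;w)$ is compact.
\end{lemma}

\begin{proof}
Let $u_n\rightharpoonup0$ in $X$. We must show that $u_n\to0$ in $L^p(\Omega;w)$, and by density and scaling we may take $u_n\in C_c^1(\Omega)$ with $\|u_n\|\le1$. Let $U$ be as above. By \eqref{W11} and (S1), $u_n\to0$ in $L^1(U)$ and $\{|u_n|^p\}$ is relatively compact in $L^1(U)$. The latter sequence tends to $0$ in measure, hence in $L^1(U)$. This means that $m_{u_n}\to0$ in $L^1_{\loc}(R_1,R_2)$. Since $\sigma m_{u_n}\le P\sigma\in L^1(R_1,R_2)$, dominated convergence (along a.e.\ convergent subsequences) gives
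\[
\int_\Omega w(|x|)|u_n|^p\diff x=\int_{R_1}^{R_2}\sigma m_{u_n}\diff r\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{composition}
If $F:\mathbb{R}^2\to\mathbb{R}$ is Lipschitz, $F(0,0)=0$ and $f,g\in X$, then $F(f,g)\in X$.
\end{lemma}

\begin{proof}
Mollifying $F$ and subtracting the value at the origin, we obtain $C^1$ functions $F_n$ with $F_n(0,0)=0$ and uniformly bounded gradients, such that $F_n\to F$ uniformly. Let $f_n,g_n\in C_c^1(\Omega)$ tend to $f,g$ in $X$. The functions $F_n(f_n,g_n)\in C_c^1(\Omega)$ are bounded in $X$ and tend to $F(f,g)$ in $L^1_{\loc}(\Omega)$. A subsequence converges weakly in $X$, hence weakly in each $L^1(U)$, so its limit is $F(f,g)$.
\end{proof}

\section{The eigenvalue problem}\label{eigen}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1: Existence.} Choose a compact set $E\subset\{K>0\}$ of positive measure. Since $K\in L^1_{\loc}(\Omega)$, a sufficiently fine mollification $\psi$ of $\chi_E$ satisfies $\int_\Omega K\psi^p\diff x>0$. So $\lambda_1<\infty$. A minimizing sequence for \eqref{lambda} has a subsequence converging weakly to some $\varphi\in X$. Then $\|\varphi\|^p\le\lambda_1$, and $\int_\Omega K|\varphi|^p\diff x=1$ by Lemma~\ref{compact}. Hence $\lambda_1=\|\varphi\|^p>0$. Moreover,
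\[
Q(u):=\int_\Omega\big(L|\nabla u|^p-\lambda_1K|u|^p\big)\diff x\ge0,\quad\forall u\in X.
\]
This follows by homogeneity if $\int_\Omega K|u|^p\diff x>0$, and is obvious otherwise. As $Q(\varphi)=0$, the derivative of $t\mapsto Q(\varphi+t\psi)$ vanishes at $0$ for each $\psi\in X$. That is, $\varphi$ is an eigenfunction for $\lambda_1$.

\smallskip
\textbf{Step 2: Convexity.} Let $u_1,u_2$ be any eigenfunctions for $\lambda_1$. Taking $\psi=u_i$ in \eqref{weak} gives $Q(u_i)=0$. By Lemma~\ref{composition},
\[
z:=\big(|u_1|^p+|u_2|^p\big)^{1/p}\in X.
\]
On $\{z=0\}$, the gradients of $u_1$, $u_2$ and $z$ vanish a.e.\ by (S2). On $\{z>0\}$ put $a_i:=u_i/z$. There, by (S3),
\begin{equation}\label{chain}
\sum_{i=1}^2|a_i|^p=1,\qquad\sum_{i=1}^2|a_i|^{p-2}a_i\nabla u_i=\nabla z\quad\text{a.e.}
\end{equation}
The strictly convex function $|\cdot|^p$ lies above its tangent plane at $a_i\nabla z$, so
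\[
|\nabla u_i|^p\ge|a_i|^p|\nabla z|^p+p|\nabla z|^{p-2}\nabla z\cdot\big(|a_i|^{p-2}a_i\nabla u_i-|a_i|^p\nabla z\big),
\]
with equality only if $\nabla u_i=a_i\nabla z$. Summing over $i$ and using \eqref{chain}, we find $|\nabla u_1|^p+|\nabla u_2|^p\ge|\nabla z|^p$. Therefore $0\le Q(z)\le Q(u_1)+Q(u_2)=0$. Since $L>0$ a.e., we conclude that
\begin{equation}\label{equality}
Q(z)=0\qquad\text{and}\qquad\nabla u_i=a_i\nabla z\quad\text{a.e.\ on }\{z>0\}.
\end{equation}

\smallskip
\textbf{Step 3: An energy comparison.} Fix a ball $B$ with $\overline B\subset\Omega$ and a nonnegative $\phi\in C_c^1(\Omega)$ equal to $1$ on $B$. For $\delta>0$ we have $\max\{z,\delta\phi\}\in X$ by Lemma~\ref{composition}. Since $Q\ge0=Q(z)$, (S2) gives
\begin{align*}
0&\le Q(\max\{z,\delta\phi\})-Q(z)\\
&=\int_{\{z\le\delta\phi\}}\Big[L\big(\delta^p|\nabla\phi|^p-|\nabla z|^p\big)-\lambda_1K\big(\delta^p\phi^p-z^p\big)\Big]\diff x.
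\end{align*}
On the set of integration, $0\le\delta^p\phi^p-z^p\le\delta^p\phi^p$. Hence
\begin{equation}\label{small}
\int_{B\cap\{z\le\delta\}}L|\nabla z|^p\diff x\le M\delta^p,\qquad M:=\int_\Omega\big(L|\nabla\phi|^p+\lambda_1|K|\phi^p\big)\diff x<\infty.
\end{equation}

\smallskip
\textbf{Step 4: Positivity and simplicity.} Fix $i\in\{1,2\}$ and let
\[
\theta_\delta:=\frac{u_i}{\max\{z,\delta\}}.
\]
This is a Lipschitz function of $(u_1,u_2)$, so it belongs to $W^{1,1}_{\loc}(\Omega)$. By (S3) and \eqref{equality}, $\nabla\theta_\delta=(\nabla u_i-a_i\nabla z)/z=0$ a.e.\ on $\{z>\delta\}$. By (S2), $|\nabla\theta_\delta|=|\nabla u_i|/\delta\le|\nabla z|/\delta$ a.e.\ on $\{z\le\delta\}$, and this vanishes a.e.\ on $\{z=0\}$. H\"older's inequality and \eqref{small} now yield
\[
\int_B|\nabla\theta_\delta|\diff x\le\frac1\delta\int_{B\cap\{0<z\le\delta\}}|\nabla z|\diff x\le M^{1/p}\left(\int_{B\cap\{0<z\le\delta\}}L^{1-p'}\diff x\right)^{1/p'}.
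\]
As $\delta\to0^+$, the right-hand side tends to $0$, because $L^{1-p'}\in L^1(B)$ and the sets $\{0<z\le\delta\}$ decrease to the empty set. At the same time $|\theta_\delta|\le1$, and $\theta_\delta$ converges pointwise to
\[
\theta:=\begin{cases}u_i/z&\text{on }\{z>0\},\\0&\text{on }\{z=0\}.\end{cases}
\]
So the distributional gradient of $\theta$ vanishes in every such ball $B$. Since $\Omega$ is connected, $\theta$ equals a constant $c_i$ a.e., and $u_i=\theta z=c_iz$. As $u_i\ne0$, we have $c_i\ne0$. But $\theta=0$ on $\{z=0\}$, so this set has measure zero.

Thus $u_1$ and $u_2$ are nonzero multiples of the same a.e.\ positive function. Hence $\lambda_1$ is simple, and one of $\pm\varphi$ is the required $\varphi_1$.
\end{proof}

\begin{remark}
Condition (A) does not imply \eqref{extra}. Let $\Omega=A_1^3$, $p\ge\frac N{N-1}$, let $K$ be bounded, and take
\[
L(x)=v(|x|),\qquad v(r):=\left(|r-2|\log^2\frac e{|r-2|}\right)^{p-1}.
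\]
Then $L$ is bounded and $v^{1-p'}\in L^1(1,3)$, so (A) holds with a constant $w$. Every $s>\frac Np$ satisfies $s(p-1)>1$, so $L^{-s}$ is not integrable near the sphere $|x|=2$.
\end{remark}

\section{Asymptotic estimates near the boundary}\label{boundary}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
We treat $R=R_1$. The argument works on any interval, bounded or not, so the case $R=R_2$ follows by the reflection $r\mapsto-r$. Put $\gamma:=1-\frac\epsilon{p-1}>0$ and let $a\in(R_1,\xi)$, $\delta>0$. Constants $C,C_0$ below do not depend on $a$ or $\delta$. By Fubini's theorem and \eqref{Aeps},
\begin{equation}\label{moment}
\int_{R_1}^a\sigma h^{p-1}\diff r=\int_{R_1}^a(h^{p-1})'(r)\int_r^a\sigma\diff\tau\diff r\le Ch(a)^{\gamma(p-1)}.
\end{equation}
Let $Y:=|y(a)|^{1/(p-1)}$ and $S:=\sup_{(R_1,a]}|u|/(h+\delta)<\infty$. For $r\in(R_1,a]$, equation \eqref{ode} gives $|y(r)|\le Y^{p-1}+\lambda S^{p-1}\int_r^a\sigma(h+\delta)^{p-1}\diff\tau$. So, by \eqref{moment} and \eqref{Aeps},
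\[
|u'|=h'|y|^{1/(p-1)}\le Ch'\big(Y+Sh(a)^\gamma+S\delta h^{\gamma-1}\big)\quad\text{a.e.\ in }(R_1,a).
\]
Integrating from $R_1$, where $u$ tends to $0$, we get $|u|\le C_0\big(Y+Sh(a)^\gamma\big)(h+\delta)$ on $(R_1,a]$. That is, $S\le C_0Y+C_0h(a)^\gamma S$. For all $a$ close enough to $R_1$ it follows that $S\le2C_0Y$, and letting $\delta\to0^+$ gives
\begin{equation}\label{upper}
|u|\le2C_0Yh\quad\text{on }(R_1,a].
\end{equation}
By \eqref{ode}, \eqref{moment} and \eqref{upper}, we can fix $a$ so close to $R_1$ that
\[
\int_{R_1}^a|y'|\diff r\le Ch(a)^{\gamma(p-1)}|y(a)|\le\tfrac12|y(a)|.
\]
Thus $y$ has a finite limit $\ell$ at $R_1$, and $|\ell|\ge\frac12|y(a)|$.

Suppose that $y(a)=0$. Then $u(a)=0$ by \eqref{upper}. By Young's inequality, $H:=|u|^p+|y|^{p'}$ satisfies $|H'|\le(p\rho^{1-p'}+p'\lambda\sigma)H$ a.e.\ in $(R_1,R_2)$. Gronwall's inequality gives $H\equiv0$, contrary to $u\not\equiv0$. Hence $\ell\ne0$. Near $R_1$, therefore, $u'$ has one sign and $|u'|/\rho^{1-p'}=|y|^{1/(p-1)}$ lies between two positive constants. Integration gives the same bounds for $|u|/h$.
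\end{proof}

\end{document}
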